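# Optimal optical detection of antiferromagnetic ordering of fermionic atoms in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much heating is needed to measure the antiferromagnetic order of $N$ fermionic atoms in a two-dimensional optical lattice by off-resonant light scattering in free space. The analysis uses neither mean-field theory nor the random phase approximation, and it includes the measurement back-action. Heating is set by the dose $W$, the number of photons that the atoms would scatter if they radiated independently. Homodyne detection of a magnetic Bragg order that grazes the lattice plane gives the staggered magnetization of any many-body state to an accuracy $\Delta m$ with $W\propto N^{-1/4}\Delta m^{-2}$. In the earlier Bragg proposal the required dose does not decrease with $N$. We prove that the new scaling is optimal for a prescribed classical probe and an optically thin sample, whatever the detector or level scheme. For spin-conserving transitions we also obtain the exact leading coefficient. When the direction of the order is random, no measurement along one spin axis can determine its magnitude accurately in a single realization. Three weak pulses can, and the energy that they add to the whole Hubbard system tends to zero as the lattice grows.

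## I. Introduction

The two-species fermionic Hubbard model is the standard setting for magnetism driven by strong repulsion, and its antiferromagnetic (AFM) state at half-filling underlies most accounts of the doped system. Ultracold atoms in optical lattices now reach this state. AFM correlations have been observed by Bragg scattering of light in three dimensions [1,2] and by site-resolved microscopy in two dimensions (2D) [3,4]. Recent preprints also prove ground-state order on the square lattice at strong coupling [5,6]. The experimental diagnostics, however, record one spin component and give up the sample afterwards.

Off-resonant light offers a gentler probe. AFM order produces magnetic Bragg peaks [7], and the diffuse light carries information on temperature and correlations [8]. Cordobes Aguilar, Ho, and Ruostekoski [9] developed a quantitative theory of these signals for a 2D lattice of $N$ sites, using mean-field theory and the random phase approximation (RPA). They estimated the number $\tau$ of experimental realizations needed to measure the staggered magnetization when each realization may suffer $0.1N$ inelastic scattering events. They found $\tau\propto1/N$, so the total number of such events does not depend on the lattice size. Their estimate omits order-parameter fluctuations and back-action, and it takes the order to lie along the quantization axis. It leaves open how well the best possible optical measurement performs.

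Quantum nondemolition probing of lattice gases has been proposed with polarization spectroscopy [10,11] and with cavities [12,13]. Sequential probing of three spin components has been demonstrated in atomic vapors [14]. Hope and Close [15] bounded the signal-to-noise ratio of single-pass phase measurements of a column density, and optical depth is the familiar figure of merit for such measurements [16]. In work on superradiance, the largest collective decay rate of a planar array was found to grow as $N^{1/4}$ because of emission along the plane [17,18], and this rate was related to optical depth [19]. We take that growth law from these works.

Here we show that the largest collective decay rate fixes the information about AFM order that can be gained per unit of heating. We bound the Fisher information of the entire scattered field, including the diffuse part, and construct a measurement with the same scaling that works for every state of the Hubbard model. We then extend the measurement to the full Néel vector and bound its back-action.

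Section II lists the results. Sections III and IV define the atomic and optical models. Section V describes the measurement, Sec. VI shows that it is optimal, and Sec. VII treats the Néel vector. Section VIII concludes, and the longer derivations are in Appendices A–D.

## II. Summary of key results

The lattice has $N=N_s^2$ sites and spacing $a$, and the probe wavenumber is $k=\pi\kappa/a$. Constants written $C$ depend only on $\kappa$. The probe is a prescribed coherent field, the pulses are short, and the sample is optically thin. The dose is $W=\sum_jp_j$, where $p_j$ is the mean number of photons that a lone atom at site $j$ would scatter.

*(i) Detection.* Let $\kappa>1/\sqrt2$ and $\kappa N_s\ge21$. For every atomic state, one pulse returns the outcome of an ideal measurement of the staggered magnetization $M^z$, plus independent Gaussian noise of variance

$$
v=\frac1{16\,gW},\qquad g\ge0.1\,\kappa^{-3/2}N^{1/4}. \tag{1}
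$$

*(ii) Optimality.* Consider the Néel states of Eq. (7), with magnetization $m$. For spin-conserving transitions, any illumination, and any dose, the quantum Fisher information about $m$ in all the scattered light obeys

$$
F\le16W\left[\Gamma_{\max}\frac{\sinh x}{x}+\frac2{1-4m^2}\right],\qquad x=\min\{1,4\max_jp_j\}. \tag{2}
$$

Here $\Gamma_{\max}\le CN^{1/4}$ is the largest collective decay rate in units of the single-atom rate. The coefficient 16 is sharp. For an arbitrary level scheme, including spin-exchanging transitions and spin rotations, and for $W\le1/\ln N$,

$$
F\le\frac{CN^{1/4}W}{1-4m^2}. \tag{3}
$$

*(iii) Néel vector.* For any $\Delta\ge CN^{-1/4}$, three pulses of total dose $W=CN^{-1/4}\Delta^{-2}$ measure the squared length of the Néel vector in one realization. The root-mean-square error exceeds that of an ideal measurement by at most $\Delta$. In any Gibbs state, the total Hubbard energy changes by

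$$
|\Delta E|\le8JW+CJW^2, \tag{4}
$$

where $J$ is the hopping amplitude. At fixed accuracy this vanishes as $N^{-1/4}$.

## III. Optical lattice and the Hubbard model

The atoms occupy a square lattice in the plane $z=0$ and are described by

$$
H=\sum_{\langle il\rangle}h_{il}+U\sum_jn_{j\uparrow}n_{j\downarrow},\qquad h_{il}=-J\sum_{\varsigma=\uparrow,\downarrow}\big(c^\dagger_{i\varsigma}c_{l\varsigma}+{\rm H.c.}\big). \tag{5}
$$

Let $\sigma_j^x,\sigma_j^y,\sigma_j^z$ be the on-site spin operators, normalized so that $\sigma^z_j=n_{j\uparrow}-n_{j\downarrow}$ has eigenvalues $s_j=0,\pm1$. Let $\epsilon_j=\pm1$ be the sublattice sign, with ordering wavevector $\mathbf Q=(\pi/a,\pi/a)$. The Néel vector has components

$$
M^\nu=\frac1{2N}\sum_j\epsilon_j\sigma_j^\nu,\qquad \nu=x,y,z,\qquad \|M^\nu\|\le\tfrac12 . \tag{6}
$$

The order parameter of Ref. [9] is $m=\langle M^z\rangle$. In a spin-rotation-invariant state this vanishes, and the order is measured by $\mathbf M^2=\sum_\nu(M^\nu)^2$.

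Our measurements require no assumption about the interaction, temperature, or range of the correlations. To show that no measurement can do better, it is enough to exhibit one family of states on which all of them are limited. We use the Weiss states of the Mott insulator, with one atom per site:

$$
\rho_m=\bigotimes_j\frac{1+2m\epsilon_j\sigma_j^z}{2},\qquad|m|<\tfrac12 . \tag{7}
$$

We neglect tunneling during the probing time $t$. Since $\|[H,M^\nu]\|\le4J$, tunneling changes $M^\nu$ by at most $4Jt/\hbar$, for any $N$ and $U$.

## IV. Optical diagnostics

### A. Scattered field

As in Ref. [9], we eliminate the excited states, keep single scattering only, and ignore light-assisted processes within doubly occupied sites. We treat the atoms as pointlike until Sec. VI C.

Consider first closed circular transitions on which the two species have opposite polarizabilities, as in Ref. [1]. The induced dipole at site $j$ is $b_j(t)\sigma^z_j$, where $b_j$ is proportional to the probe field and $p_j=\int|b_j|^2dt$. The normalized emission pattern $P(\mathbf n)$ is even in the direction $\mathbf n$ and lies between $3/16\pi$ and $3/8\pi$.

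The dipoles commute with one another, so the evolution can be integrated exactly. For a spin configuration $s$, the pulse acts as

$$
V=e^{-i\Phi(s)}\,\mathcal D(\beta_s),\qquad\beta_s=\sum_js_j\beta_j,\qquad\beta_j(\mathbf n,t)=\sqrt{P(\mathbf n)}\,e^{-ik\mathbf n\cdot\mathbf r_j}b_j(t). \tag{8}
$$

Here $\mathcal D$ is the displacement operator of the outgoing field. The single-site waves have overlaps

$$
\langle\beta_i,\beta_l\rangle=\Gamma_{il}\int b_i^*b_l\,dt,\qquad\Gamma_{il}=\int d\Omega\,P(\mathbf n)\,e^{ik\mathbf n\cdot(\mathbf r_i-\mathbf r_l)} . \tag{9}
$$

The collective decay matrix $\Gamma$ is real and positive semidefinite, with unit diagonal and largest eigenvalue $\Gamma_{\max}$. The phase

$$
\Phi(s)=\sum_{i\ne l}\Omega_{il}s_is_l\int b_i^*b_l\,dt
$$

comes from the dispersive dipole–dipole coupling $\Omega_{il}$ [20]. It is of the same order as the scattering and must be kept.

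The spin-dependent light shift is removed by an echo: the spins and the sign of the probe are both inverted during the second half of the pulse. The echo also accommodates unequal polarizabilities, for which the dipole is $b_j(c_0n_j+c_1\sigma_j^z)$. The density term then radiates into an orthogonal temporal mode, and the dose is multiplied by $1+|c_0/c_1|^2$. This factor is 2 for the single-species imaging of Ref. [9].

The dose is the usual measure of heating by spontaneous scattering [21]. It excludes the constructive interference in a Bragg peak. In the state $\rho_m$, the number of inelastic events in the sense of Ref. [9] lies between $(1-4m^2)W$ and $W$.

### B. Back-action on the atoms

For a general level scheme, the dipole is a vector of on-site operators $D_j^\alpha(t)$. We then set $p_j=\int dt\sum_\alpha\|D_j^\alpha\|^2$, which agrees with the definition above when $D_j\propto b_j\sigma_j^z$. On-site Hamiltonians, such as spin rotations and light shifts, are absorbed in the interaction picture.

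Atomic observables evolve with the generator [20]

$$
\mathcal L_tA=\sum_{il}\Big(K_{il}[D_i^\dagger,A]D_l+K_{il}^*D_i^\dagger[A,D_l]\Big),\qquad K_{il}=\tfrac12\Gamma_{il}+i\Omega_{il}. \tag{10}
$$

Cartesian indices are suppressed. The free-space dipole field gives

$$
|K_{il}|\le\frac{C}{1+|\mathbf r_i-\mathbf r_l|/a},\qquad\sum_l|K_{il}|\le CN_s,\qquad\sum_l|K_{il}|^2\le C\ln N. \tag{11}
$$

Define

$$
T_{il}=|K_{il}|\sqrt{p_ip_l},\qquad\Lambda_i=\sum_lT_{il},\qquad\Lambda=\max_i\Lambda_i .
$$

If $A$ acts on a set $S$ of sites, each term of Eq. (10) acts on $S$ and at most one further site. The Cauchy–Schwarz inequality in time gives

$$
\int dt\,\|\mathcal L_tA\|\le4\|A\|\sum_{i\in S}\Lambda_i . \tag{12}
$$

The same bound holds for the sum of the norms of the separate terms.

Rescattering is suppressed by the ratio $\gamma/\delta$ of linewidth to detuning, multiplied by the norm of $K$. By Eq. (11), $\delta\gg\gamma N_s$ is a sufficient condition for the sample to be thin. A larger detuning requires more probe power but no larger dose.

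## V. Optical signatures of magnetic ordering

### A. Exact statistics of the Bragg field

Take a single temporal mode, so that the $b_j$ are numbers with $|b_j|^2=p_j$. A local oscillator selects a normalized angular mode $\chi(\mathbf n)$. By Eq. (8), this mode is in a coherent state of amplitude $\sum_jf_jb_js_j$, where

$$
f_j=\int d\Omega\,\chi^*(\mathbf n)\sqrt{P(\mathbf n)}\,e^{-ik\mathbf n\cdot\mathbf r_j}. \tag{13}
$$

We match the probe to the detection mode by choosing

$$
b_j=\frac{c\,\epsilon_j}{f_j},\qquad W=c^2\sum_j|f_j|^{-2},\qquad g\equiv\frac{N^2}{\sum_j|f_j|^{-2}} , \tag{14}
$$

with $c>0$. The amplitude is then $2cNM^z$. Homodyne detection returns its real part with Gaussian noise of variance $1/4$. Dividing by $2cN$ and using $c^2N^2=gW$, we obtain the outcome

$$
X=M^z+\xi,\qquad\langle\xi^2\rangle=v=\frac1{16gW}. \tag{15}
$$

Equation (15) holds at every dose, because $V$ commutes with $M^z$. The distribution of $X$ is the distribution of $M^z$ convolved with a known Gaussian. In particular, $X$ and $X^2-v$ are unbiased estimates of $m$ and of $\langle(M^z)^2\rangle$, with or without long-range order. A detection efficiency below unity simply multiplies $g$.

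### B. Grazing Bragg order

A Bragg peak has a width of order $1/(N_sa)$ in both in-plane wavevector components. At a steep emission angle it covers a solid angle of order $1/N$, and $g$ is of order unity. Close to the lattice plane, the same wavevector interval corresponds to elevations of order $N_s^{-1/2}$. The solid angle is then of order $N_s^{-3/2}$, and $g$ is of order $N_s^{1/2}$.

In Appendix A we construct such a mode, a sheet of light leaving along the lattice diagonal, and prove the bound on $g$ in Eq. (1). The matched probe of Eq. (14) is a plane wave with a smooth envelope, and it satisfies

$$
p_j\le2W/N,\qquad\Lambda\le CW/N_s . \tag{16}
$$

Its in-plane wavevector lies along the diagonal and is close to $k-|\mathbf Q|$. It is therefore a propagating wave for $\kappa>1/\sqrt2$, whereas the normal incidence of Ref. [9] requires $\kappa\ge\sqrt2$.

The same Appendix proves that, for any dipole orientation,

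$$
\Gamma_{\max}\le\bar\Gamma\equiv\frac3\kappa\left\lceil\frac\kappa{\sqrt2}\right\rceil\left(1+2.15\sqrt{N_s/\kappa}\right). \tag{17}
$$

Since $g\le\sum_j|f_j|^2\le\Gamma_{\max}$, both $g$ and $\Gamma_{\max}$ are of order $N^{1/4}$.

## VI. Measurement accuracy

The quantum Fisher information of the scattered light is [22]

$$
F=\sup_X\frac{(\partial_m\langle X\rangle)^2}{{\rm Var}\,X}, \tag{18}
$$

where $X$ runs over all observables of the field. It covers photon counting in any direction, spectral and polarization analysis, and interference with reference beams. An unbiased estimate from $\tau$ realizations has a variance of at least $1/(\tau F)$.

Allowing bias gains at most a factor of 4. If the root-mean-square error is at most $\Delta m$ on an interval of length $4\Delta m$, the mean estimate must change by at least $2\Delta m$ across that interval. Its slope is at most $\sqrt{\tau F}\,\Delta m$, so $\tau F\ge1/(4\Delta m^2)$ somewhere in the interval.

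### A. Spin-conserving transitions

Appendix B derives Eq. (2) for arbitrary functions $b_j(t)$. Unequal polarizabilities are included, with $p_j$ computed from the spin-dependent part of the dipole, because the density term only displaces the field by a known amount.

To see that the coefficient is sharp, let $w_j$ be a real normalized eigenvector of $\Gamma$ with eigenvalue $\Gamma_{\max}$. Choose $b_j=\sqrt W\epsilon_jw_j$. For $\kappa>\sqrt2$ any such pattern is a superposition of propagating waves. Detect the mode $\chi\propto\sqrt P\sum_jw_je^{-ik\mathbf n\cdot\mathbf r_j}$, for which $f_j=\sqrt{\Gamma_{\max}}\,w_j$. The rescaled outcome is $\frac12\sum_jw_j^2\epsilon_js_j$ plus noise of variance $1/(16\Gamma_{\max}W)$.

In the state $\rho_m$ its mean is $m$. Because $\Gamma_{\max}w_j^2\le\Gamma_{jj}=1$, the atomic contribution to the variance is at most $1/(4\Gamma_{\max})$. The total variance is thus at most $(1+4W)/(16\Gamma_{\max}W)$.

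At fixed $m$ and $\Delta m$, the required dose tends to zero as $N\to\infty$, so $x\to0$ in Eq. (2). The two bounds then coincide. The least total dose for an unbiased estimate is

$$
(\tau W)_{\min}=\frac{1+o(1)}{16\,\Gamma_{\max}\,\Delta m^2}. \tag{19}
$$

### B. Arbitrary level schemes

Spin-exchanging transitions alter the state during the pulse, and Eq. (8) no longer applies. Appendix C uses Eq. (10) instead and proves Eq. (3).

It follows that any scheme reaching an accuracy $\Delta m$ on an interval as above, with $|m|\le0.4$, needs a total dose of at least

$$
\min\left\{\frac1{\ln N},\ \frac{N^{-1/4}}{C\,\Delta m^2}\right\}.
$$

At fixed accuracy and large $N$, the grazing measurement is therefore optimal up to a constant factor.

### C. Finite width of the Wannier functions

For a pulse shorter than the on-site oscillation period, the atomic positions are frozen, and Eq. (8) holds with the actual positions. This includes scattering to higher bands. In the lowest band, the displacements $\mathbf u$ from the site centers are independent of each other and of the spins.

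We take the envelopes of the probe and of the detection mode to be constant across a Wannier function. Each atom's signal is then multiplied by $\cos(\Delta\mathbf k\cdot\mathbf u)$, where $\Delta\mathbf k$ is the wavevector transfer. This factor has mean $\sqrt\alpha$ and variance at most $1-\alpha$, where $\alpha$ is the Debye–Waller factor. At half-filling the estimate $X/\sqrt\alpha$ is unbiased, with added variance at most

$$
\frac1{16\alpha gW}+\frac{1-\alpha}{4\alpha N}. \tag{20}
$$

Equation (2) remains valid with $\Gamma_{\max}+1$ in place of $\Gamma_{\max}$ (Appendix B).

As an illustration, take the parameters of Ref. [9]: $N_s=40$, $W=160$, $\kappa=1.5$, and a depth of 25 recoil energies, for which $\alpha\approx0.65$ in our geometry. For a 10% accuracy at $m=0.19$, $0.12$, and $0.08$, Eqs. (1) and (20) give $\tau\approx5$, 13, and 29. The best values tabulated in Ref. [9] are 10, 50, and 200. The comparison is only indicative, since the polarizabilities differ and both sets of numbers omit the intrinsic fluctuations of $M^z$.

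## VII. Diagnostics of the Néel vector

### A. Limitation of a single spin axis

An equilibrium state of Eq. (5) has no preferred spin direction. To see the consequence, average $\rho_m$ over global spin rotations. For a Néel direction $\mathbf e$, the $s_j$ are independent with means $2me_z\epsilon_j$. Their joint distribution depends on $m$ only through $me_z$, which is uniform on $[-m,m]$.

For $0<m'<m$, the distribution belonging to $m$ thus contains the one belonging to $m'$ with weight $m'/m$. After $\tau$ realizations their total variation distance is at most $\tau(1-m'/m)$. Telling them apart with an error probability below $1/4$ requires

$$
\tau\ge\frac{m}{2(m-m')} . \tag{21}
$$

This holds for every lattice size and dose, and even for perfect site-resolved imaging along one axis. The scaling $\tau\propto1/N$ therefore fails for these states. In contrast, $\mathbf M^2$ has mean $m^2+O(1/N)$ and variance $O(1/N)$ in them.

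### B. Three pulses

We return to pointlike atoms with opposite polarizabilities. Apply the pulse of Sec. V three times, with dose $W/3$ each. Global spin rotations, which commute with $H$, make the pulses couple to $\sigma^z$, $\sigma^x$, and $\sigma^y$ in turn. From the three outcomes form

$$
Y=X_x^2+X_y^2+X_z^2-3v,\qquad v=\frac3{16gW}.
$$

Appendix D shows that, for every atomic state and every number $m_0$,

$$
\big\langle(Y-m_0^2)^2\big\rangle^{1/2}\le\big\langle(\mathbf M^2-m_0^2)^2\big\rangle^{1/2}+3\sqrt v+3\sqrt2\,v+4\Lambda+\sqrt{3W/N}. \tag{22}
$$

The first term is the error of an ideal projective measurement of $\mathbf M^2$. The next two are shot noise, and the last two are back-action.

With Eqs. (1) and (16), the choice $W=CN^{-1/4}\Delta^{-2}$ makes the last four terms sum to at most $\Delta$ whenever $CN^{-1/4}\le\Delta\le1$. This is the accuracy stated in result (iii). A single realization of a large lattice thus distinguishes the states of Sec. VII A. The sequence is among the schemes covered by Eq. (3), so at fixed accuracy its dose is optimal up to a constant.

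If the order has short range, the probe can be confined to a block of $\ell\times\ell$ sites, and the results hold with $N=\ell^2$. Probing one block does not affect the spin operators of another. Successive blocks therefore give a map of the local Néel vector from one sample.

### C. Heating

Suppose the density matrix is real in the occupation basis, as it is for every Gibbs state of Eq. (5). Appendix D gives

$$
\Delta E=-\frac12\sum_{\rm pulses}\sum_{\langle il\rangle}\langle h_{il}\rangle\,\|\beta_i-\beta_l\|^2+R,\qquad|R|\le384\,NJ\Lambda^2 . \tag{23}
$$

We have $\|h_{il}\|=2J$ and $\|\beta_i-\beta_l\|^2\le2(p_i+p_l)$, and each site has at most four bonds. The first term is therefore at most $8JW$ in magnitude. Equation (16) bounds $R$ by $CJW^2$, which proves Eq. (4).

In addition, Eq. (12) shows that an observable $A$ on $n$ sites changes by at most $CnW\|A\|/N_s$. At fixed accuracy, all local correlations are preserved as $N\to\infty$.

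## VIII. Concluding remarks

We have found the optimal trade-off between accuracy and heating for the detection of AFM order by off-resonant light in free space. The necessary dose falls as $N^{-1/4}$ and is reached with a grazing Bragg order. The full Néel vector can be read from one sample at a vanishing cost in total Hubbard energy.

The optimality bounds do not cover cavities, squeezed light, optically thick samples, or feedback on the probe within a realization. The three-pulse results were derived for pointlike atoms. An experiment also needs a spin-dependent polarizability at a detuning large enough to keep the sample thin along its plane. Because $N^{1/4}$ grows slowly, the gain in shot noise is modest for present lattice sizes. There the main benefits are the exact calibration of Eq. (15) and the possibility of avoiding the limit (21).

## Appendix A: Bounds on the collective enhancement

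### 1. Detection mode

Place the origin at the center of the lattice. All sites then lie within $r_0=N_sa/\sqrt2$, and $kr_0\ge45$. With components along the diagonal, across it, and normal to the plane, write

$$
\mathbf n=\big(\sqrt{1-\zeta^2}\cos\phi,\ \sqrt{1-\zeta^2}\sin\phi,\ \zeta\big),\qquad d\Omega=d\zeta\,d\phi .
$$

Choose $\chi\propto P^{-1/2}$ in the window $|\zeta|\le\zeta_0$, $|\phi|\le\phi_0$, and $\chi=0$ outside it, where

$$
\zeta_0^2=\frac{4.5}{kr_0},\qquad\phi_0=\frac{1.25}{kr_0}.
$$

Normalization and $P\ge3/16\pi$ give

$$
|f_j|^2\ge\frac3{16\pi}\,4\zeta_0\phi_0\,\big|\overline{e^{-i\vartheta}}\big|^2,\qquad\vartheta=k\mathbf n\cdot\mathbf r_j, \tag{A1}
$$

where the bar denotes the uniform average over the window.

The components $n_\parallel$ and $n_\perp$ are uncorrelated by symmetry, and ${\rm Var}\,n_\perp\le\phi_0^2/3$. Next, write

$$
n_\parallel=\sqrt{1-\zeta^2}-\sqrt{1-\zeta^2}\,(1-\cos\phi).
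$$

The first term is a function of $\zeta^2$ with slope at most $1/(2\sqrt{1-\zeta_0^2})$ in magnitude, and ${\rm Var}\,\zeta^2=4\zeta_0^4/45$. The second term varies within an interval of length $\phi_0^2/2$. Hence

$$
kr_0\sqrt{{\rm Var}\,n_\parallel}\le kr_0\left[\frac{\zeta_0^2}{\sqrt{45(1-\zeta_0^2)}}+\frac{\phi_0^2}4\right]\le0.716 .
$$

It follows that ${\rm Var}\,\vartheta\le\max\{0.716^2,\,1.25^2/3\}\le0.521$, and

$$
\big|\overline{e^{-i\vartheta}}\big|^2\ge\big(1-\tfrac12{\rm Var}\,\vartheta\big)^2\ge0.546 .
$$

Equation (A1) now gives $g\ge0.345\,N(kr_0)^{-3/2}\ge0.1\,\kappa^{-3/2}N^{1/4}$. The values $|f_j|^2$ differ by less than a factor of 2, which with Eq. (11) gives Eq. (16).

### 2. Largest decay rate

For any amplitudes $w_j$,

$$
w^\dagger\Gamma w\le\frac3{8\pi}\int d\Omega\,\Big|\sum_jw_je^{-ik\mathbf n\cdot\mathbf r_j}\Big|^2 .
$$

For vector dipoles the same estimate applies to each Cartesian component.

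The two bands $|n_x|\le1/\sqrt2$ and $|n_y|\le1/\sqrt2$ cover the sphere. In the first band write $\mathbf n=(u,\varrho\cos\phi,\varrho\sin\phi)$, with $\varrho\ge1/\sqrt2$. Label the sites by integers $(j_x,j_y)$ and set $c_{j_y}(u)=\sum_{j_x}w_je^{-i\pi\kappa uj_x}$. The integral over $\phi$ equals

$$
2\pi\sum_{j_y,j_y'}c^*_{j_y}c_{j_y'}\,J_0\big(\pi\kappa\varrho\,(j_y-j_y')\big).
$$

Since $|J_0(y)|\le\sqrt{2/(\pi|y|)}$, the absolute row sums of this Bessel matrix are at most

$$
1+\frac{4\cdot2^{3/4}}{\pi}\sqrt{N_s/\kappa}\le1+2.15\sqrt{N_s/\kappa}.
$$

The functions $c_{j_y}(u)$ have period $2/\kappa$, so Parseval's identity gives

$$
\int du\sum_{j_y}|c_{j_y}|^2\le\frac2\kappa\left\lceil\frac\kappa{\sqrt2}\right\rceil\|w\|^2 .
$$

Adding the two bands yields Eq. (17).

## Appendix B: Fisher information for spin-conserving transitions

Set $\mu=2m$ and $t_j=\epsilon_js_j$. The light is a mixture $\rho_{\rm L}$ of coherent states $|\beta_t\rangle$ with weights $\prod_j(1+\mu t_j)/2$. We write $\mathbb E$ for the average with these weights.

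Suppose that $\partial_\mu\rho_{\rm L}=\mathbb E\big(|\varphi_t\rangle\langle\beta_t|+{\rm H.c.}\big)$. The Cauchy–Schwarz inequality in Eq. (18) then gives

$$
F\le16\,\mathbb E\|\varphi_t\|^2 , \tag{B1}
$$

including a factor of 4 from $\mu=2m$. This is the purification method of Ref. [23], and the task is to find a suitable $\varphi_t$.

Let $t^j$ denote $t$ with spin $j$ reversed, and define

$$
|u_j\rangle=\frac{|\beta_{t^j}\rangle}{\langle\beta_t|\beta_{t^j}\rangle}-|\beta_t\rangle .
$$

The operator $|u_j\rangle\langle\beta_t|+{\rm H.c.}$ equals $-2|\beta_t\rangle\langle\beta_t|$ plus a term that is symmetric under $t\leftrightarrow t^j$. Therefore

$$
\sum_{t_j=\pm1}t_j|\beta_t\rangle\langle\beta_t|=-\frac12\sum_{t_j=\pm1}t_j\big(|u_j\rangle\langle\beta_t|+{\rm H.c.}\big).
$$

Let $B$ be the set of sites with $p_j>1/4$. We use this identity when differentiating the weight of a site outside $B$, and differentiate directly for sites in $B$. This gives

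$$
|\varphi_t\rangle=\sum_{j\in B}\frac{t_j\,|\beta_t\rangle}{2(1+\mu t_j)}-\sum_{j\notin B}\frac{t_j\,|u_j\rangle}{2(1+\mu t_j)} .
$$

The coherent-state overlaps are

$$
\langle\beta_t|u_j\rangle=0,\qquad\langle u_i|u_j\rangle=e^{t_it_jz_{ij}}-1,\qquad z_{ij}=4\epsilon_i\epsilon_j\langle\beta_i,\beta_j\rangle .
$$

The required single-spin averages are

$$
\mathbb E\frac1{1+\mu t_j}=1,\qquad\mathbb E\frac{t_j}{1+\mu t_j}=0,\qquad\mathbb E\frac1{(1+\mu t_j)^2}=\frac1{1-\mu^2}.
$$

Together they give

$$
4\,\mathbb E\|\varphi_t\|^2=\sum_{\substack{i,j\notin B\\ i\ne j}}\sinh z_{ij}+\frac{|B|+\sum_{j\notin B}(e^{4p_j}-1)}{1-\mu^2}. \tag{B2}
$$

For each $n\ge1$ we can write $z_{ij}^n=\Gamma_{ij}\langle y_i,y_j\rangle$, with

$$
y_j=2\epsilon_jb_j\otimes(2\epsilon_j\beta_j)^{\otimes(n-1)},\qquad\|y_j\|^2=(4p_j)^n .
$$

Hence, with sums over sites outside $B$,

$$
\sum_{ij}z_{ij}^n\le\Gamma_{\max}\sum_j(4p_j)^n . \tag{B3}
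$$

Summing over odd $n$ bounds the first term of Eq. (B2) by $\Gamma_{\max}\sum_{j\notin B}\sinh4p_j\le4W\Gamma_{\max}\sinh(x)/x$. The second term is at most $8W/(1-\mu^2)$. Equation (B1) now gives Eq. (2).

For Wannier functions of finite width, we reveal the frozen positions to the observer, which cannot decrease $F$, and average Eq. (B2) over them. The left side of Eq. (B3) is $\|\sum_jZ_j\|^2$, where $Z_j=(2\epsilon_j\beta_j)^{\otimes n}$ depends only on the position of atom $j$ and is set to zero for $j\in B$. With a bar denoting the position average, independence gives

$$
\overline{\Big\|\sum_jZ_j\Big\|^2}\le\Big\|\sum_j\overline{Z_j}\Big\|^2+\sum_j\overline{\|Z_j\|^2}.
$$

The means $\overline{Z_j}$ can be computed by giving all atoms one common random displacement. A rigid shift leaves $\Gamma$ unchanged. Jensen's inequality and Eq. (B3) therefore bound the first term by $\Gamma_{\max}\sum_j\overline{\|Z_j\|^2}$. This gives the replacement $\Gamma_{\max}\to\Gamma_{\max}+1$.

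## Appendix C: Fisher information for arbitrary level schemes

We bound the information through the disturbance of a conjugate observable, following the idea of error–disturbance relations [24].

Purify each site of $\rho_m$ with an inert ancilla as

$$
\cos\theta\,|t_j{=}1\rangle|0\rangle+\sin\theta\,|t_j{=}{-1}\rangle|1\rangle,\qquad2m=\cos2\theta .
$$

Changes of $\theta$ are generated by $G=\sum_jG_j$, where $G_j$ is Hermitian, has unit norm, and acts on site $j$ and its ancilla. The Fisher information about $\theta$ is $F_\theta=(1-4m^2)F$.

Let $\Psi$ be this state with the scattered field in vacuum, and let $V_t$ be the joint evolution, ending in $V$. For any field observable $X$ and any Hermitian operator $A$ of the atoms and ancillas, $V^\dagger XV$ commutes with $V^\dagger AV$. Thus

$$
\partial_\theta\langle X\rangle=i\big\langle[G-V^\dagger AV,\,V^\dagger XV]\big\rangle ,
$$

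and the uncertainty relation gives

$$
\sqrt{F_\theta}\le2\,\|(V^\dagger AV-G)\Psi\| . \tag{C1}
$$

We take $A$ to be the final value of $A_t=G-\int_0^t\mathcal L_{t'}G\,dt'$. For vacuum input, the quantum Itô rule [25] gives

$$
(V^\dagger AV-G)\Psi=\int dt\,V_t^\dagger(\dot A_t+\mathcal L_tA_t)V_t\Psi+\sum_q\int V_t^\dagger[A_t,L_q]V_t\,dB_q^\dagger\,\Psi . \tag{C2}
$$

Here $L_q$ is the jump operator for emission direction and polarization $q$, and $dB_q^\dagger$ creates a photon in that channel.

By Eq. (10), $A_t=G-\sum_{il}a_{il}(t)$, where $a_{il}$ acts on sites $i$ and $l$ and $\|a_{il}\|\le4T_{il}$. The drift is $\dot A_t+\mathcal L_tA_t=-\sum_{il}\mathcal L_ta_{il}$. By Eq. (12), its integral has norm at most

$$
16\sum_{il}T_{il}(\Lambda_i+\Lambda_l)=32\sum_j\Lambda_j^2 .
$$

The terms of $A_t$ that act on site $j$ have total norm at most $1+8\Lambda_j$. By the Itô isometry and Eq. (17), the squared norm of the last term in Eq. (C2) is

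$$
\int dt\sum_q\|[A_t,L_q]V_t\Psi\|^2\le\bar\Gamma\int dt\sum_{j\alpha}\|[A_t,D_j^\alpha]\|^2\le4\bar\Gamma W(1+8\Lambda)^2 .
$$

Consequently,

$$
\sqrt{F_\theta}\le4\sqrt{\bar\Gamma W}\,(1+8\Lambda)+64\sum_j\Lambda_j^2 . \tag{C3}
$$

The Cauchy–Schwarz inequality and Eq. (11) give $\Lambda_j^2\le Cp_jW\ln N$ for any illumination pattern. For $W\le1/\ln N$ we therefore have $\Lambda\le C$ and $\sum_j\Lambda_j^2\le CW$. Equation (C3) then yields Eq. (3).

## Appendix D: Back-action of the three pulses

### 1. Accuracy

Consider the first pulse, whose dose at site $j$ is $p_j/3$. For $\sigma_j^\pm=(\sigma_j^x\pm i\sigma_j^y)/2$, Eq. (8) gives

$$
V^\dagger\sigma_j^\pm V=\sigma_j^\pm\,e^{i\theta_j^\pm(s)}\,\mathcal D(\mp2\beta_j),\qquad|\theta_j^\pm|\le8\Lambda/3 .
$$

The change of $\Phi$ and the phase from composing the two displacements each contribute at most $4\Lambda/3$ to $\theta_j^\pm$. On the vacuum, $\|(\mathcal D(\beta)-1)|0\rangle\|\le\|\beta\|$.

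The raising and lowering terms have orthogonal ranges. Summing over sites, we find for any normalized $\Psi$ with the modes of this pulse in vacuum

$$
\|(V^\dagger M^{x,y}V-M^{x,y})\Psi\|\le d\equiv\frac{4\Lambda}3+\sqrt{\frac W{3N}} . \tag{D1}
$$

The same bound holds for the other pulses and their transverse components. Mixed states are included by purification.

In the Heisenberg picture the outcomes are $X_\nu=\tilde M^\nu+\xi_\nu$. Here $\tilde M^\nu$ is $M^\nu$ evolved through the earlier pulses, and $\xi_\nu$ is an independent vacuum quadrature of variance $v$. Equation (D1) bounds $\|(\tilde M^\nu-M^\nu)\Psi\|$ by $d_\nu=0$, $d$, and $2d$ for $\nu=z$, $x$, and $y$, uniformly in the atomic state.

Suppressing $\nu$, we write

$$
X^2-v-M^2=\tilde M(\tilde M-M)+(\tilde M-M)M+2\xi\tilde M+(\xi^2-v).
$$

Acting on $\Psi$, the four terms have norms at most $d_\nu/2$, $d_\nu/2$, $\sqrt v$, and $\sqrt2\,v$. Hence

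$$
\|(Y-\mathbf M^2)\Psi\|\le3d+3\sqrt v+3\sqrt2\,v ,
$$

and the triangle inequality gives Eq. (22).

### 2. Energy

The interaction term of $H$ commutes with all the dipoles. For a bond operator $h$, we iterate the Heisenberg equation twice. Its change is $\int dt\,\mathcal L_th$ plus a remainder.

The evolution is a contraction in norm, and each term of $\mathcal L_th$ acts on at most three sites. Equation (12) therefore bounds the remainder by $(8\Lambda)(12\Lambda)\|h\|$. There are at most $2N$ bonds, which gives the bound on $R$ in Eq. (23).

For a pulse along axis $\nu$, Eq. (10) gives

$$
\langle\mathcal L_th\rangle=2\,{\rm Re}\sum_{il}K_{il}\,b_i^*b_l\,x_{il},\qquad x_{il}=\big\langle[\sigma_i^\nu,h]\,\sigma_l^\nu\big\rangle .
$$

For each $\nu$ the operator in $x_{il}$ is a real matrix, so $x_{il}$ is real in a real state. If $l$ lies outside the bond, the operator is also anti-Hermitian, and $x_{il}=0$.

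Within the bond, $x_{il}=-\frac12\langle[\sigma_l^\nu,[\sigma_i^\nu,h]]\rangle$. This equals $-\langle h\rangle/2$ for $i=l$ and $\langle h\rangle/2$ for $i\ne l$. Using $2\,{\rm Re}\,K_{il}=\Gamma_{il}$ and Eq. (9), we obtain the first term of Eq. (23).
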